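\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite,geometry}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{\bf Ghost-Free Double Copy of the Coulomb Solution\\ in Three Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The known exact double copies of the three-dimensional Coulomb solution with an attractive Newtonian potential need a ghost sign in the action. We show that they must violate the null energy condition as long as the metric is a stationary Kerr-Schild metric or a static nondegenerate black hole. We then remove the ghost by exponentiating the product of the ingoing and outgoing null forms of the Coulomb field. The single copy relation stays exact, the Newtonian potential is exactly logarithmic, and the matter is a free scalar or a Maxwell field with the standard sign. Smooth nonnegative circular charge distributions are mapped to geodesically complete spacetimes obeying the null energy condition. Finally, we treat any number of like point charges at arbitrary positions, which have no stationary Kerr-Schild double copy even with a ghost. Using one free scalar per charge, we prove that for sufficiently weak coupling they have an exact ghost-free double copy with the correct Newtonian limit and no struts or conical singularities between the charges.
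\end{abstract}

\tableofcontents

\section{Introduction}

The double copy expresses gravitational amplitudes as products of gauge theory data \cite{BCJ}. Its best known counterpart for exact solutions is the Kerr-Schild (KS) double copy \cite{MOW}, in which part of Einstein's equations for a stationary KS metric becomes Maxwell's equations in flat spacetime. In four and more dimensions, it pairs the Schwarzschild black hole with the Coulomb solution. An ansatz with two null vectors, which accommodates the dilaton, was introduced in double field theory \cite{Lee}. A relaxed version of it relates the four-dimensional Janis-Newman-Winicour solution to a point charge \cite{Kim}.

Three dimensions (3d) provide a sharp test, since pure general relativity has no Newtonian force there. In \cite{CG}, the KS double copy of a point charge was found to be a black hole supported by a ghost scalar, and in \cite{GA} the wrong sign was moved to the Einstein-Hilbert term. Alka\c{c}, G\"um\"u\c{s} and Olpak \cite{AGO} replaced the scalar by a Maxwell field whose strength decays at infinity, but one ghost sign remained. It is also present in the generalizations of \cite{AGO2}. The charged Ba\~nados-Teitelboim-Zanelli black hole needs no ghost, but its attraction is due to the cosmological constant, which adds a uniform charge density to the flat-space single copy \cite{AGO}. Amplitudes, on the other hand, suggest that an ordinary dilaton should suffice \cite{BEM}. All the exact constructions just mentioned have a single center.

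Our aim is to remove both the ghost and the restriction to one center. In Sec.~\ref{sec:KS}, we review the KS solution and show that the ansatz cannot describe several like charges. In Sec.~\ref{sec:NEC}, we prove, without assuming circular symmetry, that the KS form and the horizon each force a violation of the null energy condition. In Sec.~\ref{sec:exp}, we extend the KS ansatz and obtain the Coulomb solution from the actions of \cite{CG,AGO} with standard signs. The one-center metric that results is a known Einstein-scalar solution \cite{BBL,Vir,CF}; what is new is the map that produces it. In Sec.~\ref{sec:multi}, we construct the double copy of an arbitrary set of like charges. The closest solutions we know are those of Cl\'ement and Fabbri \cite{CF}, which have extra conical singularities that ours avoid. We conclude in Sec.~\ref{sec:conc}.

\section{The Coulomb Solution from the Kerr-Schild Ansatz}\label{sec:KS}

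\subsection{Solution with a ghost sign}
We use the normalization of \cite{AGO},
\begin{equation}
S=\int \dd^3x\sqrt{-g}\left[\frac{R}{\kappa^2}-\frac{\zeta}{2}(\p\varphi)^2\right],\qquad \kappa^2=8\pi G,\label{action}
\end{equation}
where $\zeta=-1$ is the ghost sign. Then $G_{\mu\nu}=4\pi G\,T_{\mu\nu}$, and the field equations are
\begin{equation}
R_{\mu\nu}=4\pi G\zeta\,\p_\mu\varphi\,\p_\nu\varphi,\qquad \Box\varphi=0.\label{eom}
\end{equation}
The duality $f_{\mu\nu}=-\sqrt{2\pi}\,\epsilon_{\mu\nu\rho}\p^\rho\varphi$ turns them into the Einstein-Maxwell equations, with
\begin{equation}
R_{\mu\nu}=\zeta G\left(2f_\mu{}^\alpha f_{\nu\alpha}-g_{\mu\nu}f_{\alpha\beta}f^{\alpha\beta}\right).\label{eomvec}
\end{equation}

A stationary KS metric has the form
\begin{equation}
g_{\mu\nu}=\eta_{\mu\nu}+\phi\,k_\mu k_\nu,\qquad -k_\mu\dd x^\mu=\dd t+n,\label{KS}
\end{equation}
where $n$ is a unit one-form on the Euclidean plane. The vector $k$ is required to be geodesic, which in two spatial dimensions means $\dd n=0$. The single copy $A_\mu=\phi k_\mu$ obeys \cite{MOW}
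\begin{equation}
R^\mu{}_0=\tfrac12\,\p_\nu F^{\nu\mu},\qquad F=\dd A,\label{single}
\end{equation}
and the Newtonian potential is $\Phi=-\phi/2$. The Coulomb solution with charge parameter $Q=2GM>0$ corresponds to $n=\dd r$ and
\begin{equation}
\Phi=GM\log(r/r_0).\label{coulomb}
\end{equation}
After a shift of $t$, the metric becomes the black hole
\begin{equation}
\dd s^2=-(1+2\Phi)\dd t^2+\frac{\dd r^2}{1+2\Phi}+r^2\dd\theta^2.\label{bh}
\end{equation}
The only nonzero component of its Ricci tensor is $R_{\theta\theta}=-2GM$. It therefore solves \eqref{eom} with $\varphi=\sqrt{M/2\pi}\,\theta$ \cite{CG}, or \eqref{eomvec} with $f_{rt}=\sqrt M/r$ \cite{AGO}, in both cases for $\zeta=-1$.

\subsection{Several charges}\label{sec:several}
The magnetic field of $A=\phi k$ is $-\dd\phi\wedge n$. A purely electric single copy thus needs $n=\pm\dd\phi/|\nabla\phi|$ wherever $\nabla\phi\neq0$. For one point charge this leaves exactly two choices, $n=\pm\dd r$.

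In general, $\dd n=0$ then says that $|\nabla\phi|$ is locally a function of $\phi$. Away from the charges, both $\phi$ and $\log|\nabla\phi|$ are harmonic, so $\log|\nabla\phi|$ is linear in $\phi$. By analyticity, the electric field can then have no zeros. The field of $p$ like charges at points $z_a$ of the complex plane, however, vanishes at the $p-1$ zeros of $\sum_aM_a/(z-z_a)$. Hence \emph{two or more like charges have no stationary KS double copy, whatever the matter.}

\section{Null Energy Condition and Its Consequences}\label{sec:NEC}

The null energy condition (NEC) states that $R_{\mu\nu}w^\mu w^\nu\ge0$ for all null $w^\mu$. It holds for minimally coupled scalars and gauge fields with standard kinetic terms, for any potential and any cosmological constant. A tension between the KS double copy and energy conditions was noticed for spherical sources in four dimensions in \cite{RW}. In 3d we find two general obstructions.

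\subsection{Kerr-Schild metrics}
Write locally $n=\dd S$. The integral curves of $n$ are straight rays, and the plane has the metric $\dd S^2+\rho^2\dd\alpha^2$ with $\rho(S,\alpha)>0$ linear in $S$. With $v=t+S$, the metric \eqref{KS} reads
\begin{equation}
\dd s^2=-\left[1+2\Phi(S,\alpha)\right]\dd v^2+2\,\dd v\,\dd S+\rho^2\dd\alpha^2 .
\end{equation}
Denoting $\p_S$ by a prime and using $\rho''=0$, one finds
\begin{equation}
R_{SS}=R_{S\alpha}=0,\qquad R_{vS}=-\frac{(\rho\Phi')'}{\rho},\qquad R_{\alpha\alpha}=-2\rho\rho'\Phi'.
\end{equation}
The vector $w=\p_S+\epsilon\rho^{-1}\p_\alpha+\beta\,\p_v$ is null for a suitable $\beta=-\epsilon^2/2+O(\epsilon^4)$, and
\begin{equation}
R_{\mu\nu}w^\mu w^\nu=\epsilon^2\rho\left(\frac{\Phi'}{\rho}\right)'+O(\epsilon^3).
\end{equation}
The NEC therefore makes $\Phi'/\rho$ nondecreasing along every ray. This statement does not depend on the orientation of $S$.

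Suppose that $\phi$ and $n$ are smooth outside a disc and that $\nabla\Phi\sim GM\hat r/r$ at large $r$, with $M>0$. Follow a ray to infinity along a half-line that misses the disc. On it, $\rho$ is linear and positive, hence nondecreasing. Far out $\Phi'$ is positive, so the NEC makes $\Phi'=\rho\,(\Phi'/\rho)$ nondecreasing from there on. This contradicts $\Phi'\to0$. Thus \emph{every stationary KS metric with an attractive Coulomb falloff violates the NEC.}

\subsection{Static black holes}
One might hope to give up the KS form and keep the horizon. For a general static metric
\begin{equation}
\dd s^2=-N^2\dd t^2+\gamma_{ij}\dd x^i\dd x^j,
\end{equation}
the Ricci tensor is
\begin{equation}
R_{00}=N D^2N,\qquad R_{0i}=0,\qquad R_{ij}=K\gamma_{ij}-\frac{D_iD_jN}{N},\label{static}
\end{equation}
where $D$ and $K$ are the covariant derivative and the Gaussian curvature of $\gamma$. Take a geodesic of $\gamma$ with arc length $s$, and a null vector whose spatial part is orthogonal to it. The NEC becomes
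\begin{equation}
N_{ss}+KN\ge0.\label{nec}
\end{equation}

Assume a nondegenerate horizon, so that the static slice extends smoothly to a circle $\mathcal H$ on which $N=0$. Let $\mathcal C$ be a smooth closed curve which, together with $\mathcal H$, bounds a compact regular region with $N>0$ off $\mathcal H$. The shortest path from $\mathcal H$ to $\mathcal C$ is a geodesic, of length $s_*$, that meets both curves orthogonally. We vary it with a normal displacement equal to $N$, a standard device for static spacetimes. There is no boundary term at $\mathcal H$, and the second variation of length gives
\begin{align}
0&\le\int_0^{s_*}\left(N_s^2-KN^2\right)\dd s-k_gN^2\Big|_{s_*}\nonumber\\
&=\left(NN_s-k_gN^2\right)\Big|_{s_*}-\int_0^{s_*}N\left(N_{ss}+KN\right)\dd s .
\end{align}
Here $k_g$ is the geodesic curvature of $\mathcal C$, equal to $1/r$ for a circle in the plane. By \eqref{nec}, every such curve has a point where
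\begin{equation}
\p_\perp\log N\ge k_g,\label{bound}
\end{equation}
with $\p_\perp$ the outward normal derivative.

On a circle in a Newtonian region, the left-hand side is $GM/r$ and the right-hand side is $1/r$. Their ratio is the squared orbital speed, which is much smaller than one. Thus \emph{a static nondegenerate black hole obeying the NEC cannot be surrounded by a Newtonian region.}

Under $g\to\Omega^2g$ with $\Omega$ smooth, positive and static, the difference of the two sides of \eqref{bound} is only divided by $\Omega$. The conclusion therefore also holds in the Jordan frame of any scalar-tensor theory whose Einstein frame is related to it in this way and obeys the NEC. In particular, no such theory admits \eqref{bh}. Related results are Ida's theorem \cite{Ida}, which assumes the dominant energy condition, and the absence of unstable photon surfaces in 3d under the NEC \cite{KH}.

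\section{Ghost-Free Double Copy in Three Dimensions}\label{sec:exp}

\subsection{The exponentiated ansatz and its single copy}
A double copy has two gauge theory factors, which need not be written in the same gauge. Following the idea of \cite{Lee}, we allow two null vectors $k$ and $\bar k$. Unlike in \cite{Lee,Kim}, we use them to define the Einstein-frame metric by a matrix exponential:
\begin{equation}
h_{\mu\nu}=\phi\,k_{(\mu}\bar k_{\nu)},\qquad g=\eta\,\exp(\eta^{-1}h),\qquad A_\mu=-h_{\mu0}=\tfrac12\phi\,(k_\mu+\bar k_\mu),\label{ansatz}
\end{equation}
with $k_0=\bar k_0=-1$. For $\bar k=k$, the series stops at first order and we recover the KS double copy.

Now let $\Phi=-\phi/2$ be any static potential. Where $\nabla\Phi\ne0$, we take the two principal null directions of the electric field,
\begin{equation}
-k=\dd t+n,\qquad-\bar k=\dd t-n,\qquad n=\frac{\dd\Phi}{|\nabla\Phi|}.
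\end{equation}
Then $A=-\phi\,\dd t$, and $\eta^{-1}h$ is $2\Phi$ times the projector on the plane of $k$ and $\bar k$. If $m$ is the unit spatial one-form orthogonal to $n$, the metric is the case $\Omega=1$ of
\begin{equation}
\dd s^2=-e^{2\Phi}\dd t^2+\Omega^2\left(e^{2\Phi}n^2+m^2\right).\label{metric}
\end{equation}
The static factor $\Omega$ will be needed only in Sec.~\ref{sec:multi}.

In Cartesian coordinates, $\sqrt\gamma\,\gamma^{ij}=e^{-\Phi}n^in^j+e^{\Phi}m^im^j$. The gradient of $N=e^\Phi$ points along $n$, so that $\sqrt\gamma\,\gamma^{ij}\p_jN=\p_i\Phi$. Equation \eqref{static} then gives $\sqrt{-g}\,R^0{}_0=-\nabla^2\Phi$ and $R^i{}_0=0$, that is,
\begin{equation}
\sqrt{-g}\,R^\mu{}_0=\tfrac12\,\p_\nu F^{\nu\mu}.\label{newsingle}
\end{equation}
This holds exactly for all $\Phi$ and $\Omega$. KS metrics have $\sqrt{-g}=1$, so it is the same relation as \eqref{single}. As in the KS case \cite{Smarr}, it identifies the Komar current with the Maxwell current.

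\subsection{Solution with the correct Newtonian potential}
For a radial potential and $\Omega=1$, the metric takes the Einstein-Rosen form
\begin{equation}
\dd s^2=e^{2\Phi}\left(-\dd t^2+\dd r^2\right)+r^2\dd\theta^2.\label{radial}
\end{equation}
With a prime now denoting $\p_r$, its Ricci tensor is diagonal and reads
\begin{equation}
R_{tt}=\Phi''+\frac{\Phi'}{r},\qquad R_{rr}=\frac{\Phi'}{r}-\Phi'',\qquad R_{\theta\theta}=0.\label{ricci}
\end{equation}
The whole tensor is linear in $\Phi$, as for a KS metric. For the Coulomb potential \eqref{coulomb}, only $R_{rr}=2GM/r^2$ survives, and it is positive. The equation for a radial scalar is $(r\varphi')'=0$, independently of $\Phi$. Therefore
\begin{equation}
\dd s^2=\left(\frac r{r_0}\right)^{2GM}\left(-\dd t^2+\dd r^2\right)+r^2\dd\theta^2,\qquad\varphi=\sqrt{\frac M{2\pi}}\,\log\frac r{r_0}\label{main}
\end{equation}
\emph{solves the field equations \eqref{eom} with $\zeta=+1$, and its single copy is the Coulomb solution} $A=Q\log(r/r_0)\,\dd t$ with $Q=2GM$.

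By Sec.~\ref{sec:several}, the Coulomb field has just two stationary geodesic null forms, so there are two kinds of product. Equal factors give the ghost solution \eqref{bh}, and opposite factors give \eqref{main}. The scalars in the two cases are harmonic conjugates.

For $r>0$, the solution can be dualized to Einstein-Maxwell theory. Equation \eqref{eomvec} holds with $\zeta=+1$ for the azimuthal electric field
\begin{equation}
f=\sqrt M\,\dd t\wedge\dd\theta,\qquad f_{\mu\nu}f^{\mu\nu}=-\frac{2M}{r^2}\left(\frac{r_0}{r}\right)^{2GM}.
\end{equation}
The scalar grows logarithmically, like the gauge potential of \cite{AGO}. The invariant field strength decays faster than the value $-2M/r^2$ found there.

A timelike geodesic with energy $E$, angular momentum $L$ and proper time $\tau$ obeys
\begin{equation}
e^{4\Phi}\left(\frac{\dd r}{\dd\tau}\right)^2=E^2-V_{\rm eff},\qquad V_{\rm eff}=\left(\frac r{r_0}\right)^{2GM}\left(1+\frac{L^2}{r^2}\right).
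\end{equation}
For $0<GM<1$, the motion has the following properties:
\begin{enumerate}
\item A particle released from rest has $\dd^2r/\dd t^2=-GM/r$ exactly.
\item There is a circular orbit at every radius. Its speed relative to static observers has the Newtonian value, $v_c^2=rN'/N=GM$.
\item For every $L\neq0$, $V_{\rm eff}$ is strictly convex in $\log r$ and diverges at both ends. All such orbits are bound and avoid the origin, and the circular ones are stable. The threshold on $L$ found in \cite{CG,AGO} is absent.
\end{enumerate}

The solution can also be characterized without our ansatz. Take any attractive static metric $-N^2\dd t^2+B^2\dd r^2+r^2\dd\theta^2$ with vanishing current, $R^\mu{}_0=0$. Then $rN'/B$ is a positive constant $c$, and $v_c^2=cB/N$. Since $K=-r_{ss}/r$, the inequality \eqref{nec} says that $rN_s-Nr_s=c-N/B$ is nondecreasing. The NEC thus requires $v_c^2$ to be nondecreasing in $r$, whereas \eqref{bh} has the decreasing $v_c^2=GM/(1+2\Phi)$. If $v_c^2=GM$ is constant, then $N\propto B\propto r^{GM}$, which is \eqref{main} after a rescaling of $t$. So \eqref{main} is the only metric of this class with the Newtonian rotation curve, and it saturates the bound.

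\subsection{Extended charges}\label{sec:ext}
The metric \eqref{main} has a naked singularity at the position of the charge. It disappears when the charge is smeared. Let $\varrho(r)$ be a smooth density on the plane, and let $\bar\varrho(r)$ be its mean over the disc of radius $r$. We use \eqref{radial} with
\begin{equation}
\nabla^2\Phi=2\pi G\varrho,\qquad\Phi'=\pi G\,r\bar\varrho,\qquad\Phi(0)=0.
\end{equation}
From \eqref{ricci}, the energy density and the pressures are
\begin{equation}
\varepsilon=p_r=\tfrac14e^{-2\Phi}\bar\varrho,\qquad p_\theta=\tfrac14e^{-2\Phi}\left(2\varrho-\bar\varrho\right).
\end{equation}
Hence \emph{the double copy obeys the NEC if and only if $\varrho\ge0$.} It obeys the dominant energy condition if and only if $0\le\varrho\le\bar\varrho$, which is true for every nonnegative, nonincreasing profile. Outside a compactly supported charge, the metric is exactly \eqref{main}. By contrast, the KS metric \eqref{bh} built from the same potential has $\varepsilon=-\bar\varrho/4$.

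For $\varrho\ge0$, the spacetime is smooth and geodesically complete. It is smooth at the origin because $(e^{2\Phi}-1)/r^2$ is smooth there. Since $\Phi\ge0$, the spatial metric dominates the Euclidean one and $N\ge1$. Along any geodesic, $\dd t/\dd\tau=E/N^2$ and the spatial speed are then bounded, so the geodesic cannot leave every compact set in finite affine time.

A smooth example can be made of ghost-free fields alone. For the Lagrangian $\kappa^{-2}[R-(\p\sigma)^2-e^{-2\lambda\sigma}(\p\chi)^2]$, with $\sigma=\sigma(r)$ and $\chi$ linear in $t$, the field equations reduce to $\nabla^2\Phi=\lambda^{-1}\nabla^2\sigma=e^{-2\lambda\sigma}\dot\chi^2$ and $\Phi'/r-\Phi''=\sigma'^2$. They are solved by
\begin{equation}
\Phi=\frac\sigma\lambda=\frac1{\lambda^2}\log\left(1+\frac{r^2}{r_0^2}\right),\qquad\chi=\frac{2t}{\lambda r_0}.
\end{equation}
This is a 3d analog of the dilatonic Melvin solution \cite{GM}. Its single copy approaches the Coulomb field with $GM=2/\lambda^2$.

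\section{Point Charges at Arbitrary Positions}\label{sec:multi}

\subsection{Reduction to a linear problem}
Fix $p\ge2$ distinct points $z_a$ and masses $M_a>0$, with $M=\sum_aM_a$. The electrostatic potential is $\Phi=GU$, where
\begin{equation}
W_0(z)=U+iV=\sum_aM_a\log\frac{z-z_a}{r_0}.
\end{equation}
We have $n=\dd U/|W_0'|$ and $m=\dd V/|W_0'|$, so \eqref{metric} becomes
\begin{equation}
\dd s^2=-N^2\dd t^2+e^{2\Psi}|\dd W|^2,\qquad N=e^{GU},\qquad W=\frac{N-1}{G}+iV,\label{weyl}
\end{equation}
with $e^\Psi=\Omega/|W_0'|$. Note that $W\to W_0$ as $G\to0$.

The electric field vanishes at the zeros $c_j$ of $W_0'$, whose orders $\ell_j$ add up to $p-1$. Near $c_j$, there is a holomorphic coordinate $\xi_0$ with $W_0-W_0(c_j)=\xi_0^{\ell_j+1}$. The map $W_0\mapsto W$ is an orientation-preserving diffeomorphism, so it lifts to a homeomorphism $\xi_0\mapsto\xi$ with
\begin{equation}
W-W(c_j)=\xi^{\ell_j+1}.
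\end{equation}
We choose the lift that tends to the identity as $G\to0$. The charts $W$ and $\xi$ make the plane without the points $z_a$ into a Riemann surface $\Sigma$, on which $N=1+G\re W$ is harmonic. Smoothness at $c_j$ will always refer to the chart $\xi$.

In any holomorphic chart of $\Sigma$, the equation for a static free scalar $u$ is
\begin{equation}
2N\p\bar\p u+\p N\,\bar\p u+\bar\p N\,\p u=0,\label{lin}
\end{equation}
which does not involve $\Psi$. In Appendix~\ref{app}, we construct solutions $u_1,\dots,u_p$ with the following properties:
\begin{enumerate}
\item Near $z_b$, $u_a-\delta_{ab}U/M_a$ is a smooth function of $(N,V)$ up to $N=0$. Near infinity, $u_a-U/M$ approaches a constant exponentially in $N$, and its derivatives decay in the same way.
\item These conditions determine $u_a$ up to a constant. In particular, $\sum_aM_au_a=U+{\rm constant}$.
\item As $G\to0$, $u_a\to\log|z-z_a|$ up to a constant, locally with all derivatives. This includes a neighborhood of each $c_j$, in the chart $\xi$.
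\end{enumerate}

Let $C_{ab}$ be a constant, real, symmetric, positive definite matrix. We couple gravity to $p$ free scalars with the standard sign,
\begin{equation}
\varphi_a=\frac{1}{\sqrt{4\pi}}\,(C^{1/2})_{ab}\,u_b,\qquad R_{\mu\nu}=G\,C_{ab}\,\p_\mu u_a\p_\nu u_b.\label{fields}
\end{equation}
We solve the gravitational equations by Weyl's method, as in \cite{CF}. From \eqref{static}, $R_{00}=0$, $R_{WW}=G\,\p_W\Psi/N$ and $R_{W\bar W}=-2\p_W\p_{\bar W}\Psi$. The $WW$ equation is
\begin{equation}
\dd\Psi=2\re\mathcal Q,\qquad\mathcal Q=N\,C_{ab}\,\p_Wu_a\,\p_Wu_b\,\dd W.\label{quad}
\end{equation}
Equation \eqref{lin} implies, in any holomorphic chart,
\begin{equation}
\bar\p\left(NC_{ab}\,\p u_a\,\p u_b\right)=-\p N\,C_{ab}\,\p u_a\,\bar\p u_b.\label{id}
\end{equation}
In the chart $W$ we have $\p N=G/2$, so the right-hand side is real. This shows that $\re\mathcal Q$ is closed and that \eqref{quad} implies the $W\bar W$ equation. All field equations now hold locally, away from the points $c_j$.

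\subsection{Removing the conical singularities}
It remains to make $\Psi$ single-valued and the metric regular at each $c_j$. On a curve of constant $U$, \eqref{quad} gives $\p_V\Psi=C_{ab}\,\p_Uu_a\,\p_Vu_b$. As the curve shrinks to a charge, $\p_Uu_a$ tends to a constant and $\p_Vu_b$ to the derivative of a periodic function. The period of $\dd\Psi$ around every charge therefore vanishes. The period around infinity vanishes as well, since $\p_Vu_b\to0$ there.

Near a zero $c_j$ of order $\ell$, we have
\begin{equation}
\mathcal Q=\frac{NC_{ab}\,\p_\xi u_a\,\p_\xi u_b}{(\ell+1)\,\xi^\ell}\,\dd\xi .
\end{equation}
The numerator is real analytic. By \eqref{id}, its $\bar\xi$ derivative is divisible by $\p_\xi N\propto\xi^\ell$. Hence $\mathcal Q$ is the sum of a real analytic form and a principal part $\sum_{i=1}^{\ell}P_{j,i}\,\xi^{-i}\dd\xi$ with constant coefficients. The spatial metric is $(\ell+1)^2e^{2\Psi}|\xi|^{2\ell}|\dd\xi|^2$. It is smooth and nondegenerate when $\Psi+\ell\log|\xi|$ is smooth, that is, when
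\begin{equation}
P_{j,1}=-\frac{\ell_j}{2},\qquad P_{j,i}=0\quad(i>1).\label{balance}
\end{equation}
These conditions also remove the periods around the $c_j$, so that $\Psi$ is single-valued. They are \emph{linear} equations for $C$. A scalar proportional to $\log N$, as used in \cite{CF}, has $P_{j,i}=0$ and cannot satisfy them.

Let $\mathcal P_G$ be the real-linear map from symmetric matrices $C$ to the $p-1$ complex numbers $P_{j,i}$. The period of $\dd\Psi$ around $c_j$ is $-4\pi\im P_{j,1}$, and all periods add up to zero. Thus $\mathcal P_G$ takes values in the space
\begin{equation}
\mathcal V=\Big\{P:\ \im\sum_jP_{j,1}=0\Big\}.
\end{equation}
If the charges are collinear, we place them on the real axis. There is then one simple zero between each pair of neighbors, and reflection symmetry makes each period vanish separately. In this case we let $\mathcal V$ be the space of real $P_{j,1}$. In both cases, $\mathcal V$ is independent of $G$ and contains the values \eqref{balance}.

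By property 3, $\mathcal P_G$ tends as $G\to0$ to the map $\mathcal P_0$ that gives the principal parts of
\begin{equation}
\mathcal Q_0=\frac{T_C}{W_0'}\,\dd z,\qquad T_C=\frac14\sum_{a,b}\frac{C_{ab}}{(z-z_a)(z-z_b)}.
\end{equation}
For $C^{(0)}={\rm diag}(2M_a)$, we find $T_C=-W_0''/2$ and
\begin{equation}
\mathcal Q_0=-\tfrac12\,\dd\log W_0'.\label{flat}
\end{equation}
So the positive definite matrix $C^{(0)}$ solves \eqref{balance} at $G=0$, for every configuration.

To continue this solution to $G>0$, we show that $\mathcal P_0$ maps onto $\mathcal V$. Given an element of $\mathcal V$, let $Y(z)$ be the rational function with $Y(\infty)=0$ and poles only at the $c_j$, such that $Y\dd z$ has the given principal parts. The zeros of $W_0'$ cancel these poles, and therefore
\begin{equation}
W_0'\,Y=\sum_a\frac{F_a}{z-z_a},\qquad\sum_aF_a=0,\qquad\im\sum_az_aF_a=0.\label{forces}
\end{equation}
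The two constraints follow from $W_0'Y=Mz^{-2}\sum_jP_{j,1}+O(z^{-3})$ at infinity. A matrix with zero diagonal has $T_C=W_0'Y$ provided that
\begin{equation}
F_a=\frac12\sum_{b\neq a}\frac{C_{ab}}{z_a-z_b}.\label{pair}
\end{equation}
This is the classical problem of resolving forces $\bar F_a$, with no net force or torque, into central pair forces.

For collinear charges the $F_a$ are real, and \eqref{pair} is solved successively by nearest-neighbor entries. Otherwise we use the standard rigidity argument for bar frameworks. A linear functional $\re\sum_av_aF_a$ annihilates the range of \eqref{pair} exactly when
\begin{equation}
\re\frac{v_a-v_b}{z_a-z_b}=0\qquad\text{for all }a\ne b,
\end{equation}
which says that the velocities $v_a$ preserve all distances. By subtracting a rigid motion, $v_a=\alpha+i\beta z_a$ with $\beta$ real, we can set $v_1=v_2=0$. Any point off the line through $z_1$ and $z_2$ then has $v_a=0$. So does any point on the line, by comparison with $z_1$ and with one point off it. The annihilator thus consists of the rigid motions, which impose precisely the constraints in \eqref{forces}. Hence \eqref{pair} is solvable and $\mathcal P_0$ is onto.

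Choose a subspace of matrices on which $\mathcal P_0$ is an isomorphism onto $\mathcal V$. For small $G$, $\mathcal P_G$ is also an isomorphism on it, with uniformly bounded inverse. We can therefore correct $C^{(0)}$ by an element of this subspace to get an \emph{exact} solution $C(G)$ of \eqref{balance}, with $C(G)\to C^{(0)}$. For small $G$ it is positive definite, so the scalars \eqref{fields} are real and no ghost is needed.

\subsection{Solution with the correct Newtonian limit}
By property 2, adding $\delta\,M_aM_b$ to $C_{ab}$ adds the regular form $\delta\,\dd W/4N$ to $\mathcal Q$, and so preserves \eqref{balance}. We use this freedom to set $\sum_{a,b}C_{ab}=2M$. Since $C^{(0)}$ already satisfies this, $\delta\to0$ as $G\to0$ and positivity is kept. Property 1 and \eqref{quad} then give $\Psi=U/M+{\rm constant}+o(1)$ at infinity. In the coordinates $r\propto e^{U/M}$ and $\theta=V/M$, the metric approaches \eqref{main} with the total mass $M$ and a rescaled $r_0$.

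Finally, \eqref{flat} shows that $\dd\Psi\to-\dd\log|W_0'|$ as $G\to0$. Normalizing $\Omega=1$ at one point, we get $\Omega\to1$ and $\gamma\to|\dd z|^2$, with all derivatives, on compact sets that avoid the $z_a$ and $c_j$. The acceleration of static observers is $\dd\log N=\dd\Phi$ exactly. We have proved the following statement.

\emph{For any distinct points $z_1,\dots,z_p$ and any $M_a>0$, there is a $G_0>0$ such that, for $0<G<G_0$, general relativity with $p$ free scalars of standard sign has an exact static solution of the form \eqref{metric} with}
\begin{equation}
\Phi=\sum_aGM_a\log\frac{|z-z_a|}{r_0}.
\end{equation}
\emph{Its single copy is the superposition of the $p$ Coulomb fields. It is smooth except at the charges, approaches \eqref{main} at infinity, and has the correct Newtonian limit as $G\to0$.}

The centers are held at rest by the scalar fields, and the off-diagonal entries of $C$ measure the scalar forces between them.

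\section{Conclusions}\label{sec:conc}

We have shown that the ghost in the 3d double copy of the Coulomb solution comes from the KS form of the metric. No matter obeying the NEC can support an attractive Coulomb potential in a stationary KS spacetime, or a Newtonian region around a static nondegenerate black hole. Exponentiating the product of the ingoing and outgoing Coulomb fields keeps the single copy relation exact and gives a solution of the theories of \cite{CG,AGO} with standard signs. For circular distributions, the NEC becomes positivity of the charge density. With a spatial conformal factor, the same map covers any finite set of like point charges.

Some limitations remain. The prescription \eqref{ansatz} is justified by the identity \eqref{newsingle} and by its reduction to the KS case, and we have not derived it from amplitudes. Point charges are mapped to naked singularities, which we have smoothed only in the circular case. The multicenter solutions are not given in closed form, and our proof uses weak coupling and one scalar per charge. Whether a fixed number of fields suffices for all configurations is an open question.

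\appendix
\section{Solutions of the Scalar Equation}\label{app}

Here we prove properties 1--3 of Sec.~\ref{sec:multi}. Equation \eqref{lin} is $\dd(N{*}\dd u)=0$, where $*$ is the Hodge operator of $\Sigma$. Its energy is
\begin{equation}
\|u\|^2=\int_\Sigma N\,\dd u\wedge{*}\dd u=\int_\Sigma\left[(\p_Uu)^2+N^2(\p_Vu)^2\right]\dd U\,\dd V.
\end{equation}
Near $z_b$, $\Sigma$ is a cylinder on which $N\to0$ and $V$ has period $2\pi M_b$. Near infinity, it is a cylinder on which $N\to\infty$ and $V$ has period $2\pi M$. We take these cylinders to be disjoint and free of the points $c_j$.

\paragraph{Existence.}
Let $\hat u$ be a smooth function, independent of $G$, that equals $U/M_a$ near $z_a$ and $U/M$ near infinity. We choose it to depend only on $U$ in these two cylinders and to vanish outside them. Since $N{*}\dd U=\dd V$, the two-form
\begin{equation}
\omega=\dd(N{*}\dd\hat u)=\p_U^2\hat u\,\dd U\wedge\dd V
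\end{equation}
is independent of $G$ and has compact support. Its integral is $2\pi-2\pi=0$. The Poincar\'e inequality on a fixed connected compact domain that contains its support and avoids the $c_j$ gives $|\int\psi\,\omega|\le c\,\|\psi\|$, with $c$ uniform as $G\to0$. By the Riesz theorem on the space of finite-energy functions modulo constants, there is a $y$ with
\begin{equation}
\dd(N{*}\dd y)=-\omega,\qquad\|y\|\le c.
\end{equation}
Then $u_a=\hat u+y$ solves \eqref{lin}, and it is real analytic by elliptic regularity.

\paragraph{Asymptotics and uniqueness.}
On a cylinder of period $2\pi\mu$, the Fourier modes of a solution are
\begin{equation}
1,\qquad\log N,\qquad I_0\!\left(\frac{|l|N}{G\mu}\right)e^{ilV/\mu},\qquad K_0\!\left(\frac{|l|N}{G\mu}\right)e^{ilV/\mu},
\end{equation}
where $l$ is a nonzero integer. The finite energy of $y$ excludes $\log N$ on every cylinder, $K_0$ at $N\to0$, and $I_0$ at $N\to\infty$. The remaining series converge with all derivatives on smaller cylinders, which proves property 1. For the difference of two solutions with this property, the boundary terms vanish when the energy is integrated by parts. The difference is therefore constant, which proves property 2.

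\paragraph{The limit $G\to0$.}
Normalize $y$ to have zero mean on the compact domain used above. Away from the $z_b$ and $c_j$, it obeys $\p_U^2y+N^2\p_V^2y=-\p_U^2\hat u$, and $N\to1$ smoothly on compact sets. By the energy bound and interior elliptic estimates, every sequence $G\to0$ has a subsequence along which $y$ converges there with all derivatives. The limit $y_0$ has finite Dirichlet integral, and $\hat u+y_0$ is harmonic in $z$. Isolated singularities of a harmonic function with finite Dirichlet integral are removable. Hence $\hat u+y_0-\log|z-z_a|$ is harmonic on the whole Riemann sphere, and so is constant. The limit is thus unique and the whole family converges.

Near $c_j$, we have $\xi\to\xi_0$, so $u_a$ converges uniformly on a small fixed circle in the $\xi$ plane. Inside the circle it solves \eqref{lin} with $N=N(c_j)+G\re\xi^{\ell_j+1}$, which tends to $1$ smoothly. The maximum principle and interior estimates give convergence with all derivatives in the disc. This proves property 3.

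\end{document}
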